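# Strategyproof Funding Cannot Coordinate: A Gibbard Theorem for Cardinal Utilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the structure of all strategyproof rules for dividing a budget, or choosing a lottery, when agents have arbitrary linear utilities. We assume neither unanimity nor smoothness. Up to limits and null sets, every such rule is a sum of one-agent terms and a signed mixture of binary votes, and the signs are necessary. It follows that a symmetric strategyproof rule for $n$ agents and $m$ projects is, at almost every profile and on every project, within $O(\log n/m)$ of a rule that consults one random agent. This gives the optimal strategyproof approximation ratios: $\Theta(\min\{n,\sqrt m\})$ for Nash welfare and the core, and $\Theta(m^{2/3})$ for utilitarian welfare. The last bound answers a question of Filos-Ratsikas and Miltersen. We also prove the conjecture of Brandl et al. on contribution incentives under the Nash product rule.

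## 1. Introduction

Brandl et al. [1] show that the Nash product rule coordinates donors efficiently and rewards contributions. The rule is manipulable, and they set strategyproofness aside because it conflicts with exact efficiency. We ask how much of the gain from coordination a strategyproof mechanism can keep.

### Model

There is a set $N$ of $n$ agents and there are $m\ge3$ projects. Outcomes lie in the probability simplex $\Delta\subset\mathbb R^m$. Agent $i$ reports $u_i\in\mathbb R^m_{\ge0}\setminus\{0\}$ and values $x\in\Delta$ at $\langle u_i,x\rangle$. A mechanism $f$ maps profiles to outcomes. It is *strategyproof* (SP) if always
$$\langle u_i,f(u_i,u_{-i})\rangle\ge\langle u_i,f(u_i',u_{-i})\rangle.\tag{1}$$

Let $V=\{w\in\mathbb R^m:\sum_b w_b=0\}$, let $V_*=V\setminus\{0\}$, and let $\mathbb S$ be the unit sphere of $V$. For $w\in V_*$, let $\bar w$ be its positive affine rescaling with minimum $0$ and maximum $1$.

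A *rule* is a map $V_*^n\to\Delta$. A mechanism induces a rule through $w\mapsto\bar w$. A rule induces a mechanism by projecting reports to $V$, with constant reports replaced by a fixed one. Both operations preserve SP. A rule is *symmetric* if it is anonymous and neutral.

### What was known

- For strict ordinal preferences, Gibbard [2] proved that every SP rule is a probability mixture of one-agent rules and votes between two alternatives.
- For cardinal utilities, Hylland [3] proved that SP and *unanimity* force random dictatorship; see also [4, 5]. This does not constrain approximately efficient rules, which need not be unanimous.
- Without unanimity, Barberà, Bogomolnaia and van der Stel [6] studied mixtures of one-agent rules and votes between two lotteries, and obtained characterizations under extra hypotheses such as smoothness. The general characterization is recorded as open in [7].
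- For utilitarian welfare, Filos-Ratsikas and Miltersen [7] proved a lower bound of $\Omega(m^{2/3})$ for ordinal rules and for mixtures of one-agent rules. Lee [8] stated a matching upper bound. For general cardinal rules, [7] shows that a $0.94$ fraction of the optimum is unattainable and asks whether the $m^{2/3}$ barrier can be beaten. We know of no earlier polynomial lower bound for general cardinal rules.

### Results

For $z\in V$, let $N_z(u)=\{i:\langle z,u_i\rangle>0\}$ be the set of agents who favor moving the outcome in direction $z$. Call a rule *regular* if
$$F(u)=\frac1m\mathbf 1+\sum_{i}\nabla\Phi_i(u_i)+\int_{\mathbb S}z\,g\big(z,N_z(u)\big)\,dz,\tag{2}$$
where each $\Phi_i$ is smooth on $V_*$ and positively homogeneous of degree one, and each $g(\cdot,T)$ is smooth. No sign or monotonicity condition is imposed on $g$. Regular rules are continuous, by dominated convergence.

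**Theorem 1 (structure).**

(a) *A measurable rule agrees almost everywhere with an SP rule if and only if it is the almost-everywhere limit of a sequence of regular SP rules.*

(b) *A regular rule is SP if and only if, for all $i$ and $u_{-i}$, the function*
$$G(w)=\Phi_i(w)+\int_{\mathbb S}\langle z,w\rangle^+\big[g(z,T_z\cup\{i\})-g(z,T_z)\big]\,dz$$
*is convex, where $T_z=\{j\ne i:\langle z,u_j\rangle>0\}$.*

The proof also gives an exact representation, (6), with distributions as coefficients. Section 5 shows that probability mixtures do not suffice.

Write $H_n=1+\frac12+\dots+\frac1n$.

**Theorem 2 (no coordination).** *Let $f$ be a measurable symmetric SP rule. For almost every profile $u$ and every project $a$,*
$$\Big|f_a(u_1,\dots,u_n)-\frac1n\sum_i f_a(u_i,\dots,u_i)\Big|\le\frac{36H_n}{m}.$$

The exceptional null set is needed, because random serial dictatorship does coordinate at exact ties.

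Let the agents' contributions $C_i>0$ sum to one, and write $x=f(u)$. We use three worst-case ratios, each a supremum over profiles and $y\in\Delta$:

- The *Nash ratio* is the supremum of $\prod_i(\langle u_i,y\rangle/\langle u_i,x\rangle)^{C_i}$.
- The *core ratio* is the supremum, also over nonempty $S\subseteq N$, of $\big(\sum_{j\in S}C_j\big)\min_{i\in S}\langle u_i,y\rangle/\langle u_i,x\rangle$.
- The *utilitarian ratio* is the supremum of $\sum_i\langle u_i,y\rangle/\sum_i\langle u_i,x\rangle$, for utilities with minimum $0$ and maximum $1$.

The Nash product rule has Nash ratio and core ratio $1$ [9]. Under *uncoordinated giving*, each agent spends her contribution on a favorite project.

**Theorem 3 (the price of strategyproofness).** *The following hold over all SP mechanisms, with no symmetry or measurability assumption.*

(a) *Uncoordinated giving has Nash ratio at most $\prod_iC_i^{-C_i}$. Every SP mechanism has Nash ratio at least*
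$$\frac{\prod_iC_i^{-C_i}}{1+38n^2/m}.$$

(b) *With equal contributions, the optimal Nash ratio and the optimal core ratio are both $\Theta(\min\{n,\sqrt m\})$.*

(c) *For $n\ge2m$, the optimal utilitarian ratio is $\Theta(m^{2/3})$.*

So when $m\gg n^2$, no SP mechanism improves on the worst case of uncoordinated giving by more than a factor $1+o(1)$. This supports the choice in [1] to pursue contribution incentives instead. Section 6 proves the stronger contribution incentive conjectured there.

## 2. Proof of Theorem 1

For (b), observe that $F(w,u_{-i})=\nabla G(w)+\text{const}$ and $G(w)=\langle w,\nabla G(w)\rangle$. Thus (1) says that $G(w)\ge\langle w,\nabla G(w')\rangle$ for all $w,w'\in V_*$, which is equivalent to convexity.

For the "if" part of (a), take a cluster point of the sequence in the compact product space $\Delta^{V_*^n}$. It is SP, and it equals the limit wherever the limit exists.

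Call a measurable rule *almost SP* if, for each $i$, (1) holds for almost every $(u,u_i')$. It remains to prove the following.

**Proposition 4.** *Every almost SP rule is the almost-everywhere limit of a sequence of regular SP rules.*

The idea is that the same vector field $f$ must be a gradient in each agent's report. This forces the agents' Fourier frequencies to be parallel, as in John's equations for the X-ray transform [10]. We use standard facts about distributions [11]. The indices $k,l$ in this section refer to orthonormal coordinates on $V$.

### Step 1: first-order conditions

Put $p=f-\frac1m\mathbf 1$. For fixed $u_{-i}$, let $K$ be the closed convex hull of the essential range of $p(\cdot,u_{-i})$. For almost every $u_{-i}$ and $u_i$, the point $p(u)$ lies in $K$ and maximizes $\langle u_i,\cdot\rangle$ on $K$. Hence $p(\cdot,u_{-i})$ is almost everywhere the gradient of the support function of $K$. In the sense of distributions,
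$$\frac{\partial p_k}{\partial u_{il}}=\frac{\partial p_l}{\partial u_{ik}},\qquad p(tu_i,u_{-i})=p(u)\quad(t>0).\tag{3}$$

Decompose $p=\sum_{S\subseteq N}p_S$, where
$$p_S(u)=2^{-n}\sum_{\sigma\in\{\pm1\}^n}\Big(\prod_{i\in S}\sigma_i\Big)\,p(\sigma_1u_1,\dots,\sigma_nu_n).$$
The component $p_S$ is odd in $u_i$ for $i\in S$ and even in the other reports. It satisfies (3), because reflecting a report preserves these equations.

Write $s_T(z,u)=\prod_{j\in T}\operatorname{sgn}\langle z,u_j\rangle$.

### Step 2: the other agents enter only through signs

Fix $S$ and an agent $i$, and write $w=u_i$ and $v=u_{-i}$. With $\hat\chi(w)=\int e^{-\mathrm i\langle\xi,w\rangle}\chi(\xi)\,d\xi$, define the partial Fourier transform $\tilde p$ by
$$\langle\tilde p,\chi\otimes q\rangle=\int p_S(w,v)\,\hat\chi(w)\,q(v)\,dw\,dv .$$

Equation (3) for agent $i$ gives $\xi_l\tilde p_k=\xi_k\tilde p_l$. On $\{\xi\ne0\}$ we therefore have $\tilde p=\xi B$, where $B=|\xi|^{-2}\sum_l\xi_l\tilde p_l$ is a scalar distribution. For $j\neq i$, (3) gives
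$$\Big(\xi_k\frac{\partial}{\partial v_{jl}}-\xi_l\frac{\partial}{\partial v_{jk}}\Big)B=0,\qquad\sum_l v_{jl}\frac{\partial B}{\partial v_{jl}}=0 .$$

Locally in $\xi$, choose a smooth orthonormal frame with first vector $\xi/|\xi|$, and let $y_j$ be the coordinates of $v_j$ in that frame. The equations become
$$\frac{\partial B}{\partial y_{jl}}=0\quad(l\ge2),\qquad y_{j1}\frac{\partial B}{\partial y_{j1}}=0 .$$
The distributions $D$ on $\mathbb R$ with $tD'=0$ are spanned by $1$ and $\operatorname{sgn}t$. Applying this one variable at a time gives
$$B=\sum_{T\subseteq N\setminus\{i\}}B_T(\xi)\prod_{j\in T}\operatorname{sgn}y_{j1}.$$

The products of signs are linearly independent. So the distributions $B_T$ are unique, and the local representations agree on overlaps. By the parities of $p_S$, only $T=S\setminus\{i\}$ occurs. Thus, for $\chi\in C_c^\infty(V_*)$ and $q\in C_c^\infty(V^{n-1})$,
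$$\int p_S\,\hat\chi\,q=\langle B_T,\ \xi\,\chi\,Q\rangle,\qquad Q(\xi)=\int q(v)\,s_T(\xi,v)\,dv .\tag{4}$$
The same change of frame shows that $Q$ is smooth, and that $q\mapsto Q$ is continuous into $C^\infty(V_*)$.

### Step 3: removing the support restriction

Let $\chi$ be a Schwartz function with $\chi(0)=0$. Choose $\theta\in C_c^\infty(V)$ equal to $1$ near $0$, and put
$$\chi_\varepsilon(\xi)=\chi(\xi)\big(\theta(\varepsilon\xi)-\theta(\xi/\varepsilon)\big)\in C_c^\infty(V_*).$$

Then $\hat\chi_\varepsilon\to\hat\chi$ in $L^1$ as $\varepsilon\to0$. Indeed, the first cutoff convolves $\hat\chi$ with an approximate identity. The second convolves it with $\varepsilon^{m-1}\rho(\varepsilon\,\cdot)$ for a fixed Schwartz function $\rho$. Since $\int\hat\chi=0$, that convolution has $L^1$ norm at most
$$\int|\hat\chi(w)|\,\|\rho(\cdot-\varepsilon w)-\rho\|_1\,dw\longrightarrow0 .$$

Moreover, $\int_0^\infty\chi_\varepsilon(rz)\,dr/r\to\int_0^\infty\chi(rz)\,dr/r$ in $C^\infty(\mathbb S)$. This holds because $\chi(rz)/r$ and its $z$-derivatives are bounded and decay rapidly in $r$.

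### Step 4: the representation

*Case $S=\varnothing$.* Here $Q=\int q$. By (4) and Step 3, $\int p_\varnothing\,\varphi\,q=0$ whenever the test functions $\varphi(w)$ and $q(v)$ both have integral zero.

Let $E_i$ average $u_i$ against a fixed smooth, compactly supported density. Then $\phi_i=(1-E_i)p_\varnothing$ depends only on $u_i$. Since $1=E_1\cdots E_n+\sum_iE_1\cdots E_{i-1}(1-E_i)$, the function $p_\varnothing$ is a constant plus $\sum_i\phi_i(u_i)$. Absorb the constant into $\phi_1$. Each $\phi_i$ is bounded and satisfies (3).

*Case $S\ne\varnothing$.* Take $i\in S$. By (3), the left side of (4) is unchanged when $\chi$ is replaced by $\chi(t\,\cdot)$. By uniqueness of $B_T$, the functional $|\xi|B_T$ has the same invariance. In polar coordinates this is translation invariance in $\log r$, so
$$\langle|\xi|B_T,\chi\rangle=\Big\langle\beta,\int_0^\infty\chi(rz)\,\frac{dr}r\Big\rangle$$
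for some distribution $\beta$ on $\mathbb S$. Hence
$$\int p_S\,\hat\chi\,q=\Big\langle\beta,\ z\,Q(z)\int_0^\infty\chi(rz)\,\frac{dr}r\Big\rangle .$$

By Step 3 this extends to every odd Schwartz function $\chi$. For such $\chi$, Fourier inversion and Dirichlet's integral $\int_0^\infty\sin(rt)\,dr/r=\frac\pi2\operatorname{sgn}t$ give
$$\int_0^\infty\chi(rz)\,\frac{dr}r=c\int\hat\chi(w)\operatorname{sgn}\langle z,w\rangle\,dw\tag{5}$$
with a constant $c\ne0$. The interchange of integrals is valid because the truncated Dirichlet integrals are uniformly bounded.

Put $\nu_S=\operatorname{Re}(c\beta)$. The two cases give
$$p_\varnothing=\sum_i\phi_i(u_i),\qquad\int p_S\,\zeta\,du=\Big\langle\nu_S,\ z\int\zeta(u)\,s_S(z,u)\,du\Big\rangle\quad(S\ne\varnothing).\tag{6}$$
We have proved the second identity for real $\zeta=\varphi\otimes q$ with $\varphi$ odd. Both sides vanish when $\varphi$ is even. By density it holds for all real $\zeta\in C_c^\infty(V^n)$.

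### Step 5: smoothing

Let $\kappa$ be a smooth probability density on $SO(V)$ supported near the identity, and put
$$p^\kappa(u)=\int\kappa(R)\,R^{-1}p(Ru_1,\dots,Ru_n)\,dR .$$
Since $\langle u_i,R^{-1}x\rangle=\langle Ru_i,x\rangle$, the map $p^\kappa$ satisfies (1) almost everywhere.

The group $SO(V)$ acts transitively on $\mathbb S$, so averaging against $\kappa$ turns distributions on $\mathbb S$ into smooth functions. By (6), almost everywhere,
$$p^\kappa(u)=\sum_i\phi_i^\kappa(u_i)+\sum_{S\ne\varnothing}\int_{\mathbb S}z\,g_S(z)\,s_S(z,u)\,dz ,$$
with $g_S$ smooth on $\mathbb S$ and $\phi_i^\kappa$ smooth on $V_*$.

The field $\phi_i^\kappa$ is homogeneous of degree zero and has symmetric Jacobian. It is therefore the gradient of $\langle w,\phi_i^\kappa(w)\rangle$. Also $s_S(z,u)=(-1)^{|S\setminus N_z(u)|}$ for almost every $z$. So $\frac1m\mathbf 1+\lambda p^\kappa$ has a continuous version of the form (2), for any $\lambda>0$. By continuity, this version satisfies (1) everywhere.

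Now shrink the support of $\kappa$ to the identity. Since $\frac1m\mathbf 1$ is interior to $\Delta$, we can let $\lambda\to1$ while keeping the values in $\Delta$. Finally, $p^\kappa\to p$ in $L^1_{\rm loc}$, so a subsequence converges almost everywhere. This proves Proposition 4 and Theorem 1. ∎

## 3. Proof of Theorem 2

Average a regular SP rule over all relabelings of agents and projects. The result $F$ is symmetric, SP and regular, with $\Phi_i=\Phi$ and with $g(z,T)$ depending only on $z$ and $|T|$. We first prove the bound for such an $F$, at every profile.

Put $\psi(w)=F(w,\dots,w)$. For $v\in V_*^{n-1}$, let $c_z(v)$ be the number of reports in $v$ that have positive inner product with $z$. By (2),
$$F(w,v)=\nabla\Phi(w)+\int_{\langle z,w\rangle>0}z\,\big[g(z,c_z(v)+1)-g(z,c_z(v))\big]\,dz+(\text{a function of }v).\tag{7}$$

### Two identities

Adding (7) for $w$ and $-w$ gives the *reversal identity*:
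$$F(w,v)+F(-w,v)=(\text{a function of }w)+(\text{a function of }v).\tag{8}$$

A *counting family* is a list $\mathcal V$ of $n$ elements of $V_*^{n-1}$ such that, for almost every $z$, the counts $c_z(v)$, $v\in\mathcal V$, are $0,\dots,n-1$ in some order. Summing (7) over such a family makes the bracket telescope to $g(z,n)-g(z,0)$. This gives the *counting identity*:
$$\sum_{v\in\mathcal V}\big[F(w,v)-F(w',v)\big]=\psi(w)-\psi(w').\tag{9}$$

Write $w^{[t]}$ for $t$ copies of the report $w$.

**Lemma 5.** *Let $k+r=n-1$ and $u_1,\dots,u_k,e\in V_*$. The $r+1$ profiles*
$$v^t=(u_1,\dots,u_k,e^{[t]},(-e)^{[r-t]}),\qquad0\le t\le r,$$
*can be completed to a counting family.*

*Proof.* Add the profiles $(u_1,\dots,u_{j-1},(-u_j)^{[n-j]})$ for $1\le j\le k$. Fix $z$ orthogonal to none of the reports. Let $c_j$ be the count among $u_1,\dots,u_j$, and let $L_j=\{c_j,\dots,c_j+n-1-j\}$. Then $L_0=\{0,\dots,n-1\}$.

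The interval $L_j$ arises from $L_{j-1}$ by deleting its lower end if $\langle z,u_j\rangle>0$, and its upper end otherwise. In both cases the deleted number is the count of the $j$th added profile. The counts of $v^0,\dots,v^r$ fill $L_k$. ∎

### An agent's influence barely depends on the others

Fix a project $a$, and let $\operatorname{rk}_a(w)=|\{b:w_b\ge w_a\}|$.

Switching agents one at a time shows that $\langle w,\psi(w)\rangle\ge\langle w,\psi(w')\rangle$ for all $w'$. Take $w'$ to be $w$ with coordinates $a$ and $b$ exchanged. Neutrality gives $\psi_b(w)\ge\psi_a(w)$ if $w_b>w_a$, and equality if $w_b=w_a$. Hence
$$\psi_a(w)\le1/\operatorname{rk}_a(w).\tag{10}$$

Call $w$ *low* if $\operatorname{rk}_a(w)\ge m/2$. At least one of $w$ and $-w$ is always low. If $w_0$ is the difference of the unit vectors of two projects other than $a$, then both $w_0$ and $-w_0$ are low.

Let $e$ be the projection to $V$ of the unit vector of $a$. Define
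$$\Lambda(u)=F_a(u)-\frac1n\sum_i\psi_a(u_i),\qquad D(w,v)=\Lambda(w,v)-\Lambda(-e,v).$$

**Lemma 6.** *For every report $w$ and every counting family $\mathcal V$, we have $\sum_{v\in\mathcal V}|D(w,v)|\le12/m$.*

*Proof.* Let $I(w,v)=F_a(w,v)-F_a(-e,v)$. An agent with utility $-e$ wants to minimize the share of $a$, so SP gives $I\ge0$. If $w$ is low, (9) and (10) give $\sum_{v\in\mathcal V}I(w,v)\le2/m$.

If $w$ is not low, (8) shows that $I(w,v)$ differs from
$$I(w_0,v)+I(-w_0,v)-I(-w,v)$$
by a quantity independent of $v$. All three reports in this expression are low.

In either case, $I(w,\cdot)$ is a constant plus a function of $\ell_1$ norm at most $6/m$ on $\mathcal V$. By (9), $D(w,\cdot)$ equals $I(w,\cdot)$ minus its mean over $\mathcal V$. Subtracting the mean removes the constant and at most doubles the norm. ∎

### Replacing the agents one by one

Fix a profile $u$. For $0\le r\le n$, put
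$$A_r=\frac1{r+1}\sum_{t=0}^r\Lambda\big(u_1,\dots,u_{n-r},e^{[t]},(-e)^{[r-t]}\big).$$
Then $A_0=\Lambda(u)$. For $r<n$, take $v^t$ as in Lemma 5. By anonymity,
$$A_{r+1}=\frac1{r+1}\sum_{t=0}^r\Big[\frac{t+1}{r+2}\,\Lambda(e,v^t)+\frac{r+1-t}{r+2}\,\Lambda(-e,v^t)\Big],$$
since each possible number of copies of $e$ receives total weight $1/(r+2)$. Lemmas 5 and 6 give
$$|A_r-A_{r+1}|=\frac1{r+1}\Big|\sum_{t=0}^r\Big[D(u_{n-r},v^t)-\frac{t+1}{r+2}\,D(e,v^t)\Big]\Big|\le\frac{24}{(r+1)m}.$$

We also have $\Lambda(-e,\dots,-e)=0$. Switch the agents to $e$ one at a time and apply Lemma 6 to the family with $k=0$. This bounds every term in the average $A_n$ by $12/m$ in absolute value. Therefore
$$|\Lambda(u)|\le\frac{24H_n+12}m\le\frac{36H_n}m.\tag{11}$$

### Passing to the limit

Let $f$ be as in Theorem 2. By Proposition 4, it is the almost-everywhere limit of symmetrized regular SP rules $F^k$. It remains to show that their diagonals $\psi^k$ converge almost everywhere to the diagonal $\psi$ of $f$.

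In any SP rule, changing one report from $w$ to $u_i$ changes $\langle w,f\rangle$ by an amount in $[-\sqrt2\,|u_i-w|,\,0]$. Profiles at which $F^k\to f$ exist arbitrarily close to $(w,\dots,w)$. Hence $\langle w,\psi^k(w)\rangle\to h(w):=\langle w,\psi(w)\rangle$ for every $w$.

Every cluster point $x$ of $\psi^k(w)$ therefore satisfies $\langle w,x\rangle=h(w)$ and $\langle w',x\rangle\le h(w')$ for all $w'$. So does $\psi(w)$. The function $h$ is convex, and these conditions determine $x\in\Delta$ wherever $h$ is differentiable, which is almost everywhere. ∎

## 4. Proof of Theorem 3

We first remove the symmetry and measurability assumptions.

**Lemma 7.** *Let $f$ be any SP rule. Let $O\subseteq V_*^n$ be a nonempty open set on which $\operatorname{rk}_a(u_i)\ge r_i$ for all $i$. After some relabeling of agents and projects, there is a profile in $O$ at which $a$ receives at most*
$$\beta=\frac1n\sum_i\frac1{r_i}+\frac{37H_n}m .$$

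*Proof.* Suppose instead that, on every relabeled copy of $O$, the corresponding project receives more than $\beta$.

Partition $V$ into cubes of side $\eta$ and choose a nonzero point in each. Let $f^\eta$ apply $f$ after rounding each report to the point chosen in its cube. Then $f^\eta$ is measurable and violates (1) by $O(\eta)$.

Let $\bar f$ be a weak-* limit in $L^\infty$ along a sequence $\eta\to0$. Testing against nonnegative compactly supported functions shows that $\bar f$ takes values in $\Delta$ and is almost SP. It also shows that $\bar f$ gives the corresponding project at least $\beta$ almost everywhere on each copy of $O$.

Apply Proposition 4 to $\bar f$ and symmetrize the approximants. At almost every $u\in O$, their $a$-coordinates converge to a limit that is at least $\beta$. By (10) and (11), they are at most $\beta-H_n/m$, a contradiction. ∎

The rounding points can be chosen without ties. So the lemma also covers rules defined only on strict utilities, as in [7].

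For $\ell\le n$, split the agents into $\ell$ blocks of nearly equal size, and let the members of each block report identically. The resulting $\ell$-agent rule is SP, as one sees by switching a block's members one at a time. Block sizes differ by a factor of at most $2$, and each block holds at most a fraction $2/\ell$ of the agents.

### Lower bounds

**The instance.** Let $2\le\ell\le m-1$. Choose disjoint sets $P_1,\dots,P_\ell$ of $\lceil m/\ell\rceil-1$ projects each, none containing $a$. Let $O$ consist of the $\ell$-agent profiles in which:

- each coordinate of $\bar u_i$ differs by less than $\varepsilon$ from the indicator of $P_i\cup\{a\}$;
- agent $i$ strictly prefers every project of $P_i$ to $a$.

This set is open and nonempty, and $\operatorname{rk}_a(u_i)\ge m/\ell$ on it. Since $H_\ell\le\ell$, Lemma 7 gives a relabeled profile whose outcome $x$ has $x_a\le38\ell/m$. The utilities $U_i=\langle\bar u_i,x\rangle$ then satisfy
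$$\sum_{i=1}^\ell U_i\le1+38\ell^2/m+\ell\varepsilon.\tag{12}$$
Funding only $a$ would give everyone at least $1-\varepsilon$. In what follows we let $\varepsilon\to0$.

**(a)** The bound is trivial if $n=1$ or $n\ge m$. Otherwise take $\ell=n$. The weighted AM–GM inequality gives $\prod_i(U_i/C_i)^{C_i}\le\sum_iU_i$, and (12) proves the claim.

**(b)** Use $\ell=\min\{n,\lfloor\sqrt m\rfloor\}$ blocks; we may assume $\ell\ge2$. By (12), the average utility of the $n$ agents is at most $78/\ell+2\varepsilon$. So the Nash ratio is at least $\ell/78$.

At least half of the agents have at most twice this utility. By funding $a$ with their own contributions, they would each obtain at least $(1-\varepsilon)/2$. So the core ratio is at least $\ell/312$.

**(c)** We use the instance of [7]. Take $k=\lfloor m^{2/3}\rfloor$ agents as above. For each project $b\ne a$, add an agent whose utilities are within $\varepsilon$ of the indicator of $b$ and who ranks $a$ strictly last. This gives $\ell=k+m-1\in[m,2m]$ agents, which we realize as blocks.

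Lemma 7 gives a profile with
$$x_a\le\frac{k^2/m+1}{\ell}+\frac{37H_{2m}}m=O(m^{-2/3}).$$
If the smallest block has size $s$, the mechanism's welfare is at most $2s(kx_a+2+\ell\varepsilon)=O(s)$. Project $a$ has welfare at least $sk(1-\varepsilon)$. So the ratio is $\Omega(m^{2/3})$.

### Upper bounds

Let $\mathrm{Top}_s$ spread each agent's contribution uniformly over her $s$ best projects. This mechanism is SP. The mixtures below are variants of those in [7] and [8].

**(a)** Under $\mathrm{Top}_1$ we have $U_i\ge C_i\max_bu_{ib}$, which gives the bound.

**(b)** Suppose that $\frac1n\sum_iu_{ib}/U_i\le\alpha$ for every project $b$. Then $\frac1n\sum_i\langle u_i,y\rangle/U_i\le\alpha$ for every $y\in\Delta$. This bounds the Nash ratio by $\alpha$ (by AM–GM), and it bounds the core ratio by $\alpha$ (by restricting the sum to $S$).

The mechanism $\mathrm{Top}_1$ achieves $\alpha=n$. Now consider $\frac12\mathrm{Top}_s+\frac12\mathrm{Top}_m$ with $s=\lceil\sqrt m\rceil$. Let $n_b$ agents have $b$ among their top $s$. Each of them has $u_{ib}/U_i\le1/x_b\le2ns/n_b$. Every other agent has $U_i\ge su_{ib}/(2m)$. So $\alpha\le2s+2m/s=O(\sqrt m)$.

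**(c)** Weight the agents equally and mix $\mathrm{Top}_1$, $\mathrm{Top}_s$ and $\mathrm{Top}_m$ in equal parts, with $s=\lceil m^{1/3}\rceil$. Let $a$ have the largest average utility $W$. There are three cases.

- If $W\le m^{-1/3}$, the outcome $x$ of $\mathrm{Top}_1$ has average utility at least $\sum_bx_b^2\ge1/m\ge Wm^{-2/3}$.
- If the agents with $a$ outside their top $s$ supply at least half of $W$, then $\mathrm{Top}_m$ has average utility at least $sW/(2m)\ge Wm^{-2/3}/2$.
- Otherwise, a fraction at least $W/2>m^{-1/3}/2$ of the agents have $a$ in their top $s$. Then $\mathrm{Top}_s$ gives $a$ a share of at least $m^{-2/3}/4$.

In every case the mixture has average utility at least $Wm^{-2/3}/12$. ∎

## 5. The signs are necessary

A *binary vote* is a rule of the form $x+\lambda(N_{y-x}(u))\,(y-x)$, where $x,y\in\Delta$ and $\lambda:2^N\to[0,1]$ is monotone.

**Proposition 8.** *For $n=2$ and $m=4$, there is a regular SP rule that is not a probability mixture of one-agent rules and binary votes.*

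*Proof.* Identify $V$ isometrically with $\mathbb R^3$. Let $\rho$ be a nonzero smooth even function on $[-1,1]$ that vanishes on $[-\frac12,\frac12]$. Put $g(z)=M^{1/4}\rho(z_1)\sin(Mz_1)$. This function is odd, and $\|g\|_{L^1(\mathbb S)}\to\infty$ as $M\to\infty$. Define
$$F(u,v)=\tfrac14\mathbf 1+\varepsilon\Big(\frac u{|u|}+\frac v{|v|}+\int_{\mathbb S}z\,g(z)\operatorname{sgn}\langle z,u\rangle\operatorname{sgn}\langle z,v\rangle\,dz\Big).$$

Van der Corput's lemma [12, Ch. VIII] states that if $|\omega''|\ge\mu$ on an interval, then $|\int e^{\mathrm i\omega}k|=O\big(\mu^{-1/2}(\sup|k|+\int|k'|)\big)$. On a great circle we can write $z_1=A\cos\theta$. Wherever $\rho(z_1)\ne0$, the phase $Mz_1$ has second derivative of size at least $M/2$. So the integral of $g$ over any great-circle arc, against a weight of bounded $C^1$ norm, is uniformly $O(M^{-1/4})$.

Slice the sphere into meridians through poles orthogonal to $u$ and $v$. This shows that the integral in $F$ is $O(M^{-1/4})$. Hence $F$ takes values in $\Delta$ for a fixed small $\varepsilon$ and all large $M$.

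For $u\notin\mathbb Rv$, the Hessian of $u\mapsto\langle u,F(u,v)\rangle$ is
$$\frac\varepsilon{|u|}\Big(\mathrm{Id}_{u^\perp}+2\int_{\mathbb S\cap u^\perp}zz^{\mathsf T}g(z)\operatorname{sgn}\langle z,v\rangle\,dz\Big).$$
This is positive semidefinite for large $M$. The function is thus convex on lines that avoid $\mathbb Rv$, and by continuity on all lines. The same holds for the second agent, so $F$ is SP by Theorem 1(b).

For a one-agent rule, the component $p_{\{1,2\}}$ vanishes. For a binary vote it is almost everywhere $c\,z\,s_{\{1,2\}}(z,\cdot)$, with $z\in\mathbb S$ and $|c|\le\sqrt2$. A probability mixture therefore satisfies (6), for all integrable $\zeta$, with $\nu_{\{1,2\}}$ a measure of total variation at most $\sqrt2$.

The rule determines $\langle\nu_{\{1,2\}},\gamma\rangle$ for every smooth odd $\gamma$. Indeed, by (5), every such $\gamma$ equals $\int\varphi(w)\operatorname{sgn}\langle z,w\rangle\,dw$ for some Schwartz function $\varphi$. Choose $\varphi$ for $\gamma$ and $q_l$ for the function $z_l$. Take the $l$th coordinate of (6) with $\zeta=\varphi\otimes q_l$, and sum over $l$.

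If $F$ were a probability mixture, it would follow that $\varepsilon\|g\|_1\le\sqrt2$. This fails for large $M$. ∎

## 6. The conjecture of Brandl et al.

In this section the contributions $C_j\ge0$ need not sum to one. A Nash distribution maximizes $\sum_jC_j\log\langle u_j,x\rangle$ over $x\ge0$ with $\sum_bx_b=\sum_jC_j$.

Brandl et al. [1, §5] conjecture that an extra contribution benefits its donor at least as much as if it were spent in proportion to the utility she already derives from each project.

**Theorem 9.** *Let $x$ be a Nash distribution, and let $x'$ be one after agent $i$ adds $\varepsilon>0$. Write $U_j=\langle u_j,x\rangle$ and $U_j'=\langle u_j,x'\rangle$. If $U_i>0$, then*
$$U_i'\ge U_i+\varepsilon\sum_b\frac{x_bu_{ib}^2}{U_i}.$$

*Proof.* Sums over $j$ run over the agents with $C_j>0$. The first-order conditions [1, §4.1] say that, for every project $b$,
$$\sum_j\frac{C_ju_{jb}}{U_j}\le1,\qquad\sum_j\frac{C_ju_{jb}}{U_j'}\le q_b:=1-\frac{\varepsilon u_{ib}}{U_i'} .$$
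The first holds with equality if $x_b>0$. For such $b$, Cauchy–Schwarz gives
$$1\le q_b\sum_j\frac{C_ju_{jb}U_j'}{U_j^2}.$$
In particular $q_b>0$. Multiply by $x_b/q_b$, sum over $b$, and use the first condition again:
$$\sum_{b:\,x_b>0}\frac{x_b}{q_b}\le\sum_j\frac{C_jU_j'}{U_j}\le\sum_bx_b'=\sum_bx_b+\varepsilon .$$
This rearranges to
$$\sum_{b:\,x_b>0}\frac{x_bu_{ib}}{U_i'-\varepsilon u_{ib}}\le1 .$$
Jensen's inequality for $t\mapsto1/t$, with weights $x_bu_{ib}/U_i$, gives the claim. ∎

The coefficient of $\varepsilon$ is at least the smallest positive $u_{ib}$. If $U_i=0$, then $q_b\ge0$ gives $U_i'\ge\varepsilon\max_bu_{ib}$. So this argument also contains the main theorem of [1].

## 7. Scope

Theorems 1–3 assume that the whole budget is spent and that all linear preferences may be reported. They do not cover rules that accept only approval ballots. For those, exact efficiency, SP and minimal fairness are incompatible [13], and approximate SP is studied in [14]. We leave open the best SP approximation of Nash welfare on that domain, and whether the factor $H_n$ in Theorem 2 is needed.
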